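\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\WLS}{\operatorname{WLS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Accelerating Iteratively Reweighted Least Squares:\\ Near-Optimal Dimension-Free Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many weighted least squares problems must be solved to minimize an $L^1$ norm plus a convex function. This model contains least absolute deviation regression, linear programming and minimal flow problems. Splitting methods reach accuracy $\epsilon$ with $O(1/\epsilon)$ solves in every dimension, while the known faster bounds pay a power of the dimension or need further assumptions on the data. We propose a reweighted least squares method that applies momentum to the weights. If a minimizer has $L^p$ norm at most $M$, where $2\le p\le\infty$, the method needs $O((M/\epsilon)^{p/(2p-2)}\sqrt{\log(M/\epsilon)})$ solves, whatever the dimension and the conditioning. For bounded minimizers its error after $T$ solves is $O(\log T/T^2)$. We show that the exponent is optimal for every such $p$ among deterministic methods that see the constraints only through weighted projections, and that for $p<2$ these methods admit no dimension-free bound. Thus reweighting improves the $1/\epsilon$ exponent exactly when $p>2$. The rate $O(\log T/T^2)$ extends to the nuclear norm, and hence to semidefinite programs with bounded solutions.
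\end{abstract}

\section{Introduction}

We consider the nonsmooth convex problem
\begin{equation}\label{main}
\min_{s\in L^1(\Omega;\R^k)}\ f(s):=\E|s|+h(s),
\end{equation}
where $\Omega$ is a probability space, $|\cdot|$ is the Euclidean norm, and $h$ is convex. Typically $h$ is a linear or quadratic function restricted to an affine set. The basic special case is
\begin{equation}\label{special}
\min_{s\in\SC}\ \frac1n\sum_{i=1}^n|s_i|,\qquad \SC\subseteq\R^n\text{ affine}.
\end{equation}
When $\SC=\{Bx-b: x\in\R^d\}$, this is least absolute deviation regression and $s$ is the residual. Further instances appear in Section~\ref{sec:ex}.

Many algorithms for \eqref{main} replace $\E|s|$ by a weighted quadratic and solve a linear system in each iteration. They fall into two families. The first keeps the weights fixed. It includes the Douglas--Rachford method, ADMM and preconditioned primal-dual methods. Their error after $T$ solves is $O(\|s^*\|_2/T)$, where $s^*$ is a minimizer. This holds in every dimension, even in function spaces \cite{JLLO}.

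The second family changes the weights. It includes interior point methods and iteratively reweighted least squares (IRLS). These methods can have a much better dependence on the accuracy, but the corresponding guarantees contain a factor such as $\sqrt n$ or $n^{1/3}$ \cite{Ren,EV}. Such guarantees become vacuous as a sample grows or a mesh is refined. This leaves the following question.
\begin{quote}
\textit{Can reweighting beat the $O(1/\epsilon)$ bound independently of the dimension, and what is the best possible exponent?}
\end{quote}

We answer it up to a factor $\sqrt{\log(1/\epsilon)}$ for deterministic methods. The answer depends on the moments of $s^*$. Suppose that $\|s^*\|_p\le1$.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & Fixed weights \cite{JLLO} & Theorem~\ref{thm:upper} & Lower bound, Theorem~\ref{thm:lower}\\\hline
$p=\infty$ & $O(\epsilon^{-1})$ & $\tilde O(\epsilon^{-1/2})$ & $\Omega(\epsilon^{-1/2})$\\
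$2<p<\infty$ & $O(\epsilon^{-1})$ & $\tilde O(\epsilon^{-p/(2p-2)})$ & $\Omega(\epsilon^{-p/(2p-2)})$\\
$p=2$ & $O(\epsilon^{-1})$ & $\tilde O(\epsilon^{-1})$ & $\Omega(\epsilon^{-1})$\\
$1\le p<2$ & --- & --- & no dimension-free bound\\\hline
\end{tabular}
\end{center}
An iteration of the algorithm consists of one weighted solve and a closed-form pointwise update. There is no line search. For problem \eqref{special}, the algorithm can be run without knowing $p$ or $\|s^*\|_p$, at a logarithmic cost (Corollary~\ref{cor:free}). Theorem~\ref{thm:matrix} extends the case $p=\infty$ to the nuclear norm.

\subsection{Examples}\label{sec:ex}

\textit{Linear programming.} An exact penalty for the sign constraints puts a linear program in the form \eqref{main}. If the program has bounded primal and dual solutions, then $\tilde O(\epsilon^{-1/2})$ linear solves bring the objective error and the infeasibility down to $\epsilon$ per variable (Corollary~\ref{cor:lp}). In this sense $1/\epsilon$ replaces $n$ in the $\sqrt n$ bound of interior point methods.

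\textit{Learning with Lipschitz losses.} On a bounded interval, a convex $1$-Lipschitz function is, up to a constant, an average of functions $|\cdot-\theta|$. Hence support vector machines, quantile regression and all similar models fit \eqref{main}. We obtain $\tilde O(\sqrt{M/\epsilon})$ solves when the optimal predictions are bounded by $M$ (Corollary~\ref{cor:erm}).

\textit{Earth mover's distance.} Let $\rho_0,\rho_1$ be probability densities on the unit cube. Their Wasserstein-1 distance is the minimum of $\int|s|$ subject to $\operatorname{div}s=\rho_0-\rho_1$, with no flux through the boundary. A weighted solve is now a linear elliptic problem. If $\rho_0,\rho_1\in L^p$ with $2\le p\le\infty$, then some optimal flux lies in $L^p$ \cite{DEP,San}. For bounded densities, Theorem~\ref{thm:upper} therefore gives accuracy $\epsilon$ after $\tilde O(\epsilon^{-1/2})$ elliptic solves. The method of \cite{JLLO} takes $O(\epsilon^{-1})$ solves, although its solves have constant coefficients and are cheaper.

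\subsection{Related Works}

Smoothing \cite{Nes05} and primal-dual splitting \cite{CP} give the rate $O(1/T)$ for structured nonsmooth problems. Jacobs et al.\ \cite{JLLO} made this rate independent of the grid by solving one fixed linear system per iteration. For IRLS, Beck \cite{Beck} proved an $O(1/T)$ rate for a smoothed objective, with a constant that depends on the smoothing. Diening et al.\ \cite{DFTW} obtained algebraic rates for the related Ka\v{c}anov iteration. Linear rates are available under sparse recovery assumptions \cite{DDFG}; see \cite{KMS} for IRLS with the nuclear norm.

Among dimension-dependent results, interior point methods take $\tilde O(\sqrt n)$ solves \cite{Ren}, or $\tilde O(\sqrt{\mathrm{rank}})$ solves \cite{LS}. Building on \cite{CKMST,CMMP}, Ene and Vladu \cite{EV} reach relative error $\epsilon$ in \eqref{special} with $O(n^{1/3}\epsilon^{-2/3}\log(1/\epsilon)+\epsilon^{-2}\log n)$ solves. Higher-order smoothing \cite{Bul} and ball acceleration \cite{CJJ} also have exponents below one, but they depend on the dimension or on a Euclidean radius. For Lipschitz losses with features $a_i$, applying \cite{CJJ} to a smoothed loss gives $\tilde O((D/\epsilon)^{2/3})$ solves, where $D=\max_i|a_i|\,|x^*|$. Our parameter $M=\max_i|a_i^\top x^*|$ is at most $D$.

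For unit-capacity flows, stopping an interior point method early beats the square-root bound \cite{Mad,KLS}. The trade-off in \cite{KLS} corresponds to our exponent $1/2$, but it uses graph structure and nonlinear $\ell_2$--$\ell_p$ subproblems. To our knowledge, no dimension-free $o(1/\epsilon)$ bound was known for \eqref{special} from a bound on $s^*$ alone.

Several of our tools are borrowed. We use the usual quadratic majorization of the norm, Nesterov's momentum and weights $t(t+1)/2$ \cite{Nes83}, and nondecreasing weights as in \cite{CKMST,EV}. The logarithmic telescoping sum is familiar from \cite{HAK}. Paying for an unstable metric with a negative term that depends on the comparator is an idea from online learning \cite{ALNS,ZAK}. The lower bound uses a resisting oracle \cite{NY}.

\subsection{Notations and Organization}

We write $\|s\|_p=(\E|s|^p)^{1/p}$. On $\R^n$ these norms refer to the uniform probability measure. We set $[a]_+=\max\{a,0\}$ and $a_-=[-a]_+$. Operations on functions are pointwise, and $\tilde O$ hides logarithmic factors. Throughout,
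\[
A_t=\frac{t(t+1)}2,\qquad \lambda_T=\frac{16\ln T+34}{T^2}.
\]
Section~\ref{sec:pre} states the assumptions and Section~\ref{sec:alg} presents the algorithm. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds. Section~\ref{sec:matrix} treats the nuclear norm. The technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions}

\begin{assumption}\label{ass}
The function $h:L^1(\Omega;\R^k)\to\R\cup\{+\infty\}$ is convex and lower semicontinuous. The point $s^*\in L^2(\Omega;\R^k)$ satisfies $h(s^*)<\infty$.
\end{assumption}
Our upper bounds compare the output with any such $s^*$, optimal or not. We write $u=|s^*|$.

\subsection{Weighted Least Squares}

Let $v$ be an integrable scalar function that is bounded below by a positive constant. Let $H_v$ be the Hilbert space with squared norm $\E[|s|^2/v]$. A \emph{solve} returns
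\[
\WLS(v):=\argmin_{s\in H_v}\ h(s)+\E\frac{|s|^2}{2v}.
\]
If $h$ is quadratic on an affine set, a solve is one linear system.

\begin{lemma}\label{lem:opt}
The point $s=\WLS(v)$ exists and is unique. With $y=s/v$, it satisfies
\[
h(s)\le h(s')+\E\ip{y}{s'-s}\qquad\text{for all }s'\in H_v.
\]
\end{lemma}
\begin{proof}
We have $L^2\subseteq H_v$, and $H_v$ embeds continuously in $L^1$ by the Cauchy--Schwarz inequality. Hence $h$ is proper, convex and lower semicontinuous on $H_v$. The point $s$ is the proximal point of $0$, and the inequality is its optimality condition.
\end{proof}

\section{Accelerated Reweighted Least Squares}\label{sec:alg}

\subsection{The Algorithm}

Algorithm~\ref{alg} maintains two scalar functions on $\Omega$: a cumulative weight $X_t$ and its last increment $P_t$. Its only parameter is a scale $R>0$.

\begin{algorithm}[h]
\caption{Accelerated reweighted least squares}\label{alg}
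\begin{algorithmic}
\STATE \textbf{Input:} $R>0$ and $T\ge1$. Set $X_0=4R$ and $P_0=0$.
\FOR{$t=1,\dots,T$}
\STATE $V_t=X_{t-1}+P_{t-1}$ \hfill[\textit{extrapolate the weights}]
\STATE $s_t=\WLS(V_t/A_t)$ and $r_t=A_t|s_t|/V_t$ \hfill[\textit{one solve}]
\STATE $P_t=[P_{t-1}+X_{t-1}(r_t-1)+b_t]_+$, where $b_t=3R$ \hfill[\textit{update the momentum}]
\STATE $X_t=X_{t-1}+P_t$
\ENDFOR
\STATE \textbf{Output:} $s_T$.
\end{algorithmic}
\end{algorithm}

\textbf{Updating the weights}: Classical IRLS multiplies the weight by $r_t$. Here the correction $X_{t-1}(r_t-1)$ is added to the momentum instead. The positive part makes $X_t$ nondecreasing. The effective weight $V_t/A_t$ can still shrink to order $R/t^2$, because $A_t$ grows.

\textbf{Solving inexactly}: The analysis uses only the following property of $b_t$.
\begin{condition}\label{cond}
The function $b_t$ satisfies $2R\le b_t\le4R$ pointwise.
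\end{condition}
Suppose that $r_t$ is computed from an approximation of $s_t$ with pointwise error at most $R/A_t$. Since $X_{t-1}\le V_t$, this amounts to changing $b_t$ by at most $R$. Such errors therefore leave our bounds on $f(s_T)$ intact. One may, for instance, use an iterative solver preconditioned by a sub-sampled matrix.

\subsection{Overview of the Analysis}

The potential is
\[
F_t=A_th(s_t)+\frac12\E\Big[\frac{A_t^2|s_t|^2}{X_t}+X_t\Big]\ \ge\ A_tf(s_t),\qquad F_0=2R.
\]
The proof has three steps.
\begin{enumerate}
\item Lemma~\ref{lem:red} bounds $F_t-F_{t-1}-tf(s^*)$ by the mean of a scalar loss $\ell_t$. This is the only step that involves $h$.
\item Lemma~\ref{lem:step} shows that, at each point of $\Omega$, the momentum $P_t$ tracks the target $tu$ in the metric $1/X_{t-1}$.
\item Lemma~\ref{lem:sum} sums the losses. The metric is nonincreasing, so the tracking errors telescope. The motion of the target costs about $tu^2/X_t$. The term $b_t$ contributes $-tub_t/X_t$, which cancels this cost wherever $u\le R$. The price for $b_t$ is $\sum_tb_tP_t/X_t$, which is logarithmic.
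\end{enumerate}
The last two steps are pointwise, so the dimension never enters.

\section{Dimension-Free Iteration Complexity}\label{sec:upper}

Assumption~\ref{ass} and Condition~\ref{cond} are in force in this section. Define
\[
\ell_t=tu(r_t-1)-\frac12P_t(r_t^2-1)+\frac{r_t^2(P_t-P_{t-1})^2}{2X_t}.
\]

\begin{lemma}\label{lem:red}
All iterates are well defined, and $F_t-F_{t-1}-tf(s^*)\le\E\ell_t$ for $t\ge1$.
\end{lemma}

\begin{lemma}\label{lem:step}
At every point of $\Omega$,
\[
\ell_t\le\frac{(P_{t-1}-tu)^2-(P_t-tu)^2}{2X_{t-1}}+\frac{b_t(P_t-tu)}{X_{t-1}}.
\]
\end{lemma}

\begin{lemma}\label{lem:sum}
At every point of $\Omega$,
\[
\sum_{t=1}^T\ell_t\le R(8\ln T+15)+\frac{A_Tu^2}{R}\mathbf 1\{u>R\}.
\]
\end{lemma}

These lemmas give our main result.

\begin{theorem}\label{thm:upper}
For all $R>0$ and $T\ge1$, Algorithm~\ref{alg} satisfies
\begin{equation}\label{bound}
f(s_T)-f(s^*)\le R\lambda_T+\frac1R\,\E\big[u^2\mathbf 1\{u>R\}\big].
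\end{equation}
In particular, suppose that $\|s^*\|_\infty\le M$. Then $R=M$ gives error at most $M\lambda_T$. More generally, suppose that $\|s^*\|_p\le M$ with $2\le p\le\infty$. Then $R=M\lambda_T^{-1/p}$ gives error at most $2M\lambda_T^{1-1/p}$. Hence accuracy $\epsilon\le M/2$ is reached after
\[
O\Big((M/\epsilon)^{\frac p{2p-2}}\sqrt{\log(M/\epsilon)}\Big)
\]
solves, with an absolute constant.
\end{theorem}
\begin{proof}
Sum Lemma~\ref{lem:red} over $t$ and apply Lemma~\ref{lem:sum}. This gives
\[
A_T\big(f(s_T)-f(s^*)\big)\le F_T-A_Tf(s^*)\le R(8\ln T+17)+\frac{A_T}R\E\big[u^2\mathbf 1\{u>R\}\big].
\]
Since $A_T\ge T^2/2$, we obtain \eqref{bound}. The last term of \eqref{bound} vanishes if $p=\infty$ and $R\ge M$. For finite $p$ it is at most $M^pR^{1-p}$. Substituting $R$ gives the error bounds. The number of solves follows because $p/(p-1)\le2$.
\end{proof}

We next remove the need to know $p$ and $M$.

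\begin{corollary}\label{cor:free}
Let $h$ be the indicator of a closed convex set, and let $\lambda_T\le1$. With $O(T\log T)$ solves and no information about $s^*$, one can find a point whose error is at most $3\|s^*\|_p\lambda_T^{1-1/p}$ for all $p\in[2,\infty]$ simultaneously.
\end{corollary}
\begin{proof}
Compute $\bar s=\WLS(1)$ and $\mu=\|\bar s\|_2$. Then $f(\bar s)\le\mu\le\|s^*\|_2$. If $\mu=0$, return $\bar s$. Otherwise run Algorithm~\ref{alg} with $R=2^j\mu$ for $0\le j\le\lceil\log_2(1/\lambda_T)\rceil$, and return the best of the outputs and $\bar s$.

Fix $p$ with $\|s^*\|_p<\infty$ and let $R^*=\|s^*\|_p\lambda_T^{-1/p}\ge\mu$. If $R^*\le\mu/\lambda_T$, some run has $R\in[R^*,2R^*]$, and \eqref{bound} gives the claim. Otherwise $f(\bar s)-f(s^*)\le\mu<R^*\lambda_T$.
\end{proof}

We now prove the claims about the first two examples.

\begin{corollary}\label{cor:lp}
Suppose that $\min\{c^\top x:Bx=b,\ x\ge0\}$, with $x\in\R^n$, has an optimal solution $x^*$ and an optimal dual slack $z^*$ whose entries are at most $M$ and $L$, respectively. Then $T$ linear solves, each with a matrix $B\,\mathrm{Diag}(v)B^\top$, give a point $x$ with
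\[
Bx=b,\qquad\frac1n\sum_i(x_i)_-\le M\lambda_T,\qquad\frac1n|c^\top x-c^\top x^*|\le ML\lambda_T.
\]
\end{corollary}
\begin{proof}
Let $h(x)=(c^\top x/L-\sum_ix_i)/n$ on $\{Bx=b\}$, and $h=+\infty$ elsewhere. On this set $c^\top(x-x^*)=z^{*\top}x$, by complementary slackness. With $\nu=\sum_i(x_i)_-$, Theorem~\ref{thm:upper} gives $2\nu+z^{*\top}x/L\le nM\lambda_T$. Also $z^{*\top}x/L\ge-\nu$. These two inequalities imply both bounds.
\end{proof}

\begin{corollary}\label{cor:erm}
Let $\mathcal L(x)=\frac1n\sum_i\phi_i(a_i^\top x)+\frac\mu2|x|^2$, where $\mu\ge0$ and each $\phi_i$ is convex and $1$-Lipschitz. Suppose that $|a_i^\top x^*|\le M$ for all $i$. Then solving $T$ weighted ridge regressions on the features $a_i$ gives $x$ with $\mathcal L(x)-\mathcal L(x^*)\le2M\lambda_T$.
\end{corollary}
\begin{proof}
Let $\tilde\phi_i$ agree with $\phi_i$ on $[-M,M]$ and continue with slopes $-1$ and $+1$ outside. Then $\tilde\phi_i$ is convex and $\tilde\phi_i\ge\phi_i$. Moreover $\tilde\phi_i(z)=c_i+\int|z-\theta|\,d\nu_i(\theta)$, where $\nu_i=\tilde\phi_i''/2$ is a probability measure on $[-M,M]$.

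Let $\Omega$ consist of pairs $(i,\theta)$, with $i$ uniform and $\theta\sim\nu_i$. Let $h(s)$ be the minimum of $\frac\mu2|x|^2$ over all $x$ with $s(i,\theta)=a_i^\top x-\theta$ almost everywhere. The point $x^*$ gives $\|s^*\|_\infty\le2M$, so Theorem~\ref{thm:upper} applies with $R=2M$. Finally, $\int(a_i^\top x-\theta)^2v^{-1}d\nu_i$ is a quadratic in $a_i^\top x$, so each solve is a weighted ridge regression.
\end{proof}
For the hinge and quantile losses, each $\nu_i$ has at most three atoms.

\section{Worst-Case Lower Bound}\label{sec:lower}

We now consider problem \eqref{special} with $\SC$ unknown. We allow a stronger oracle than Algorithm~\ref{alg} uses. A query is a pair $(v,g)\in\R^n\times\R^n$ with $v>0$, and the exact answer is
\begin{equation}\label{oracle}
\argmin_{s\in\SC}\ \sum_i\frac{(s_i-g_i)^2}{v_i}.
\end{equation}
The shift $g$ allows arbitrary linear terms, so the projection steps of splitting methods and the Newton steps of barrier methods are covered. A method is deterministic and adaptive, and it may do unlimited computation. An output outside $\SC$ has infinite error.

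\begin{lemma}\label{lem:block}
Let $J$ be a set of $8H^2$ indices, where $H\ge1$ is an integer. Let $v>0$ and $g_1,\dots,g_t$ be vectors in $\R^n$, with $t\le2H^2$. There are vectors $\sigma,q$ with disjoint supports in $J$, and an index $i\in J$, such that $\sigma$ and $q$ are orthogonal to $g_1,\dots,g_t$ and
\[
\sigma(i)=\|\sigma\|_\infty=H,\qquad\|q\|_\infty\le1,\qquad\sum_lv_l\,q(l)^2=\sum_lv_l\,\sigma(l)^2.
\]
\end{lemma}

\begin{theorem}\label{thm:lower}
Let $T\ge1$ and $H\ge4T$ be integers, and let $n=8H^2T$. For every deterministic method with fewer than $T$ queries, there is an instance of \eqref{special} with the following properties. It has a minimizer $s^*$ with exactly $T$ nonzero entries, all equal to $1/H$, and the output $\hat s$ satisfies
\[
f(\hat s)-f(s^*)\ge\frac{H^{2/p-1}}{32T}\|s^*\|_p\qquad\text{for all }p\in[1,\infty].
\]
For $p\ge2$, the choice $H=4T$ gives error at least $\frac1{128}T^{-2(1-1/p)}\|s^*\|_p$. For $p<2$, the ratio of the error to $\|s^*\|_p$ is unbounded as $H\to\infty$.
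\end{theorem}
\begin{proof}
We may assume that the method makes exactly $T-1$ queries. Regard $(\mathbf 1,\hat s)$ as a $T$-th query. Split the indices into blocks $J_1,\dots,J_T$ of size $8H^2$.

\emph{The answers.} On receiving $(v_t,g_t)$, apply Lemma~\ref{lem:block} to $J_t$, $v_t$ and $g_1,\dots,g_t$. This gives $\sigma_t$, $q_t$ and $i_t$. With $w_0=0$, define
\[
w_t=w_{t-1}+2q_t,\qquad k_t=w_{t-1}+q_t+\sigma_t,\qquad\SC_t=\{s:k_j^\top s=1\text{ for }j\le t\}.
\]
The set $\SC_t$ contains $H^{-1}\sum_{j\le t}e_{i_j}$, where $e_i$ is a coordinate vector. Answer with the solution $s_t$ of \eqref{oracle} for $\SC_t$. It has the form
\[
s_t=g_t+\mathrm{Diag}(v_t)\sum_{j\le t}\alpha_jk_j.
\]
The final instance is $\SC=\SC_T$.

\emph{Consistency.} The vector $w_t-k_t=q_t-\sigma_t$ is supported in $J_t$. On $J_t$ the vectors $k_1,\dots,k_{t-1}$ vanish, and $k_t=q_t+\sigma_t$. Hence Lemma~\ref{lem:block} gives
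\[
(w_t-k_t)^\top s_t=(q_t-\sigma_t)^\top g_t+\alpha_t\sum_lv_t(l)\big(q_t(l)^2-\sigma_t(l)^2\big)=0.
\]
Thus $w_t^\top s_t=1$. For $j>t$, we have $s_t=g_t$ on $J_j$, so $q_j^\top s_t=\sigma_j^\top s_t=0$. It follows that $k_j^\top s_t=1$ for all $j$, and that $w_T^\top s_t=1$. Since $s_t\in\SC\subseteq\SC_t$, it is also the correct answer for $\SC$.

\emph{The gap.} If $\hat s\in\SC$, then $\hat s=s_T$. As $w_T^\top s_T=1$ and $\|w_T\|_\infty\le2$, we get $f(\hat s)\ge1/(2n)$. The feasible point $s^*=H^{-1}\sum_{j\le T}e_{i_j}$ has $f(s^*)=T/(Hn)\le1/(4n)$. To see that it is optimal, consider
\[
y=\frac1H\sum_{j\le T}k_j=\frac1H\sum_{j\le T}\big(\sigma_j+(2T-2j+1)q_j\big).
\]
We have $\|y\|_\infty\le1$, and $y^\top s=T/H$ on $\SC$. So no feasible point is better than $s^*$. The error is thus at least $1/(4n)$, and $\|s^*\|_p=(8H^2)^{-1/p}/H$. The stated bounds follow.
\end{proof}

Rescaling the instance makes $\|s^*\|_p$ equal to any given $M$. For $p\ge2$, accuracy $\epsilon$ therefore needs $\Omega((M/\epsilon)^{p/(2p-2)})$ solves, even when $M$ is known.

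\section{Extension to the Nuclear Norm}\label{sec:matrix}

Let $h$ be proper, closed and convex on $\R^{m\times k}$, and let $f(s)=\|s\|_*+h(s)$. The weights are now symmetric $m\times m$ matrices. We use the trace inner product, and for $X\succ0$ we write $\|Z\|_X^2=\tr(Z^\top X^{-1}Z)$.

The scalar proof separates the cases $r_t\le1$ and $r_t>1$. This is not possible when the matrices do not commute. We therefore add a step that enlarges the weight until the dual variable has norm at most $2$. Starting from $X_0=18RI$ and $P_0=0$, iteration $t$ computes
\begin{align*}
V_t&=X_{t-1}+P_{t-1},\qquad s_t=\argmin_s\ h(s)+\tfrac{A_t}2\|s\|_{V_t}^2,\qquad y_t=A_tV_t^{-1}s_t,\\
J_t&\in\argmin_{J\succeq0}\ \|X_{t-1}y_t\|_{X_{t-1}+J}^2+4\tr J,\qquad W_t=X_{t-1}+J_t,\qquad c_t=W_t^{-1}X_{t-1}y_t,\\
P_t&=\argmin_{0\preceq P\preceq tRI}\ 6\|P-P_{t-1}\|_{W_t}^2-\ip{P}{\tfrac12(c_tc_t^\top-I)+60RW_t^{-1}},\qquad X_t=W_t+P_t.
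\end{align*}
There is again one solve per iteration. The updates of $J_t$ and $P_t$ are convex problems that do not involve $h$, but we have no closed form for them.

Fix $s^*$ with $h(s^*)<\infty$ and $\|s^*\|_{\rm op}\le R$. Let $u=(s^*s^{*\top})^{1/2}$, and define
\begin{align*}
F_t&=A_th(s_t)+\tfrac12\big(A_t^2\|s_t\|_{X_t}^2+\tr X_t\big),\qquad F_0=\tfrac12\tr X_0,\\
\Phi_t&=6\|P_t-(t+1)u\|_{X_t}^2+12(t+1)^2\|u\|_{X_t}^2.
\end{align*}

\begin{lemma}\label{lem:matrix}
For every $t\ge1$,
\[
F_t-F_{t-1}-tf(s^*)\le\Phi_{t-1}-\Phi_t+150R^2\tr(X_{t-1}^{-1}-X_t^{-1})+66R\ip{P_t}{X_t^{-1}}.
\]
\end{lemma}

\begin{theorem}\label{thm:matrix}
For every $T\ge1$,
\[
\frac{f(s_T)-f(s^*)}m\le\frac{320R\ln(T+1)}{T^2}.
\]
\end{theorem}
\begin{proof}
We have $F_T\ge A_Tf(s_T)$, because $\|S\|_*\le\frac12(\|S\|_X^2+\tr X)$ for all $S$ and all $X\succ0$. Also $F_0=9Rm$, $\Phi_0\le Rm$ and $150R^2\tr X_0^{-1}\le9Rm$.

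Let $Y_t=X_0+P_1+\dots+P_t\preceq X_t$. By concavity of $\ln\det$,
\[
\ip{P_t}{X_t^{-1}}\le\ip{P_t}{Y_t^{-1}}\le\ln\det Y_t-\ln\det Y_{t-1}.
\]
Since $Y_T\preceq(18+A_T)RI$, these terms sum to at most $2m\ln(T+1)$. Summing Lemma~\ref{lem:matrix} gives $A_T(f(s_T)-f(s^*))\le Rm(19+132\ln(T+1))$, which implies the claim.
\end{proof}

The proof of Corollary~\ref{cor:lp} now applies to a semidefinite program of order $m$, with $\tr x$ in place of $\sum_ix_i$. Suppose that a complementary optimal pair has operator norms at most $M$ and $L$. Then $\tilde O(\epsilon^{-1/2})$ solves give a symmetric matrix that satisfies the equality constraints. Its negative part has trace at most $\epsilon mM$, and its objective error is at most $\epsilon mML$.

\section{Concluding Remarks}

For deterministic methods based on weighted projections, we determined the dimension-free complexity of $L^1$ minimization up to a factor $\sqrt{\log(1/\epsilon)}$. The exponent decreases from $1$ to $1/2$ as the moment condition on the minimizer strengthens from $p=2$ to $p=\infty$.

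Our guarantees are additive, and they count solves rather than arithmetic operations. We have not tested the algorithms numerically. The lower bound does not cover randomized methods, or methods that inspect the constraint matrix directly. It remains open whether the logarithmic factor can be removed, and whether the matrix method has an equally fast variant with closed-form updates.

\appendix

\section{Proofs in Section \ref{sec:upper}}

Within one iteration we write $r=r_t$, $\xi=r-1$, $b=b_t$, $D=P_t-P_{t-1}$ and $Q=P_t-tu$. Note that $V_t=X_t-D$.

\paragraph{Proof of Lemma \ref{lem:red}:}
We have $0\le P_t\le X_t$ and $X_t\ge X_{t-1}\ge4R$. Hence $X_{t-1}\le V_t\le2X_{t-1}$. Moreover $P_t\le P_{t-1}+A_t|s_t|+4R$. By induction, all weights are integrable and all solves are well defined. These inequalities also show that $F_t$ is finite, and that $s_{t-1}$ lies in the space $H_v$ of iteration $t$.

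Apply Lemma~\ref{lem:opt} with $y=A_ts_t/V_t$, so that $|y|=r$. Take $s'=s_{t-1}$ with weight $A_{t-1}$, and $s'=s^*$ with weight $t$. Terms containing $A_0=0$ are omitted. We get
\[
A_th(s_t)\le A_{t-1}h(s_{t-1})+th(s^*)+\E\big[rA_{t-1}|s_{t-1}|+tur-V_tr^2\big].
\]
Next use
\[
rA_{t-1}|s_{t-1}|\le\frac12\Big(\frac{A_{t-1}^2|s_{t-1}|^2}{X_{t-1}}+X_{t-1}r^2\Big),\qquad A_t|s_t|=V_tr.
\]
This yields
\[
F_t-F_{t-1}-tf(s^*)\le\E\Big[\frac{r^2}2\Big(\frac{V_t^2}{X_t}-2V_t+X_{t-1}\Big)+\frac{P_t}2+tu(r-1)\Big].
\]
Every term on the right is integrable, since $V_tr^2\in L^1$ and $u,r\in L^2$. Finally, $V_t^2/X_t-2V_t=D^2/X_t-X_t$, so the integrand equals $\ell_t$. \hfill$\Box$

\paragraph{Proof of Lemma \ref{lem:step}:}
Since $r^2-1=2\xi+\xi^2$, we have
\[
\ell_t=-\xi Q-\frac12P_t\xi^2+\frac{r^2D^2}{2X_t}.
\]
We claim that
\begin{equation}\label{key}
\frac{r^2D^2}{X_t}\le\frac{D^2}{X_{t-1}}+P_t\xi^2.
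\end{equation}
This is clear if $r\le1$. If $r>1$, then $D=X_{t-1}\xi+b>0$, so $0<D\le P_t$. The Cauchy--Schwarz inequality then gives
\[
(D+\xi D)^2\le(X_{t-1}+P_t)\Big(\frac{D^2}{X_{t-1}}+\frac{\xi^2D^2}{P_t}\Big)\le X_t\Big(\frac{D^2}{X_{t-1}}+P_t\xi^2\Big),
\]
which proves \eqref{key}.

By the definition of $P_t$, the number $D-X_{t-1}\xi-b$ is nonnegative, and it vanishes unless $P_t=0$. When $P_t=0$, we have $Q\le0$. Thus $(D-X_{t-1}\xi-b)Q\le0$, that is, $-\xi Q\le(b-D)Q/X_{t-1}$. Together with \eqref{key}, this gives
\[
\ell_t\le\frac{-DQ+D^2/2+bQ}{X_{t-1}}=\frac{(Q-D)^2-Q^2}{2X_{t-1}}+\frac{bQ}{X_{t-1}}.
\]
Since $Q-D=P_{t-1}-tu$, the lemma follows. \hfill$\Box$

\paragraph{Proof of Lemma \ref{lem:sum}:}
Define
\[
\Phi_t=\frac{(P_t-(t+1)u)^2}{2X_t},\qquad\delta_t=\frac1{X_{t-1}}-\frac1{X_t}=\frac{P_t}{X_{t-1}X_t}\ge0.
\]
Lemma~\ref{lem:step} can be written as
\[
\ell_t\le\Phi_{t-1}-\frac{Q^2/2-bQ}{X_t}-\frac{\delta_t}2\big((Q-b)^2-b^2\big).
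\]
We also have
\[
\frac{(Q-u)^2}2-\frac{Q^2}2+bQ=(b-u)(P_t-tu)+\frac{u^2}2\le bP_t+u\big((t+\tfrac12)u-tb\big).
\]
Combining the two displays gives
\begin{equation}\label{four}
\ell_t\le\Phi_{t-1}-\Phi_t+\frac{b^2\delta_t}2+\frac{u((t+\frac12)u-tb)}{X_t}+G_t,\qquad G_t:=\frac{P_t}{X_t}\Big(b-\frac{(Q-b)^2}{2X_{t-1}}\Big).
\end{equation}
We sum the terms of \eqref{four} over $t\le T$.
\begin{enumerate}
\item The differences of $\Phi_t$ sum to at most $\Phi_0=u^2/(8R)$.
\item The terms $b^2\delta_t/2$ sum to at most $8R^2/X_0=2R$.
\item The next term is nonpositive if $u\le R$, because $b\ge2R$. Otherwise it is at most $3tu^2/(8R)$. Its sum is at most $3A_Tu^2\mathbf 1\{u>R\}/(8R)$.
\item We have $G_t\le4RP_t/X_t$. Put $\Theta=T^2(u+12R)$. The steps with $X_t\le\Theta$ form an initial segment. Since $P_t/X_t\le\ln(X_t/X_{t-1})$, over these steps
\[
\sum\frac{P_t}{X_t}\le\ln\frac\Theta{4R}\le2\ln T+1.1+\frac u{12R}.
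\]
Now suppose that $X_t>\Theta$ and $G_t>0$. Then $Q-b<\sqrt{2bX_{t-1}}$, so $P_t<Tu+4R+\sqrt{8RX_t}$. Hence $P_t/X_t\le2/T$. Altogether, $\sum_tG_t\le8R\ln T+12.4R+u/3$.
\end{enumerate}
If $u\le R$, the total is at most $R(8\ln T+15)$. If $u>R$, then $u^2/(8R)+u/3\le\frac{11}{24}A_Tu^2/R$, and $\frac{11}{24}+\frac38<1$. The stated bound holds in both cases. \hfill$\Box$

\section{Proofs in Section \ref{sec:lower}}

\paragraph{Proof of Lemma \ref{lem:block}:}
Split $J$ into sets $J'$ and $J''$ of size $4H^2$, such that $v\le\omega$ on $J'$ and $v\ge\omega$ on $J''$ for some $\omega>0$.

Let $\Pi$ be the orthogonal projector onto the space of vectors supported in $J'$ and orthogonal to $g_1,\dots,g_t$. Its trace is at least $4H^2-t\ge2H^2$. So its largest diagonal entry $\Pi_{ii}$ is at least $1/2$. Put $\sigma=H\Pi e_i/\Pi_{ii}$. Since $|\Pi_{li}|\le\sqrt{\Pi_{ll}\Pi_{ii}}\le\Pi_{ii}$, we have $\sigma(i)=\|\sigma\|_\infty=H$. Moreover,
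\[
\sum_lv_l\,\sigma(l)^2\le\omega H^2/\Pi_{ii}\le2\omega H^2.
\]

Consider the polytope of vectors supported in $J''$, orthogonal to $g_1,\dots,g_t$, with entries in $[-1,1]$. It contains $0$ and is bounded, so it has a vertex $q$. At least $4H^2-t\ge2H^2$ entries of $q$ equal $\pm1$. Hence $\sum_lv_l\,q(l)^2\ge2\omega H^2$. Scale $q$ down until the two weighted sums agree. \hfill$\Box$

\section{Proofs in Section \ref{sec:matrix}}

\paragraph{Proof of Lemma \ref{lem:matrix}:}
We drop the index $t$ from $V,y,J,W,c,P$. We write
\[
X=X_{t-1},\quad P'=P_{t-1},\quad D=P-P',\quad Q=P-tu,\quad Q'=P'-tu,\quad e=y-c,\quad S=A_ts_t=Vy.
\]
Let $\ell=F_t-F_{t-1}-tf(s^*)$. Note that $P'\preceq X\preceq W\preceq X_t$. The optimality conditions for $J$ are $cc^\top\preceq4I$ and $\ip J{cc^\top}=4\tr J$. From $Wc=Xy$ we get
\[
Xe=Jc,\qquad S-X_tc=P'e-Dc.
\]
We also write $s^*=uO$ with $\|O\|_{\rm op}\le1$.

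\emph{Step 1: expanding the loss.} Use the optimality of $s_t$, as in Lemma~\ref{lem:red}, together with $\ip y{S'}\le\frac12\|S'\|_X^2+\frac12\ip X{yy^\top}$ for $S'=A_{t-1}s_{t-1}$. This gives
\[
\ell\le\tfrac12\|S\|_{X_t}^2+\tfrac12\tr(J+P)+\tfrac12\ip X{yy^\top}-\ip yS+t\ip y{s^*}-t\tr u.
\]
Substitute $\frac12\|S\|_{X_t}^2=\frac12\|S-X_tc\|_{X_t}^2+\ip cS-\frac12\ip{X_t}{cc^\top}$. Then apply the following four relations:
\begin{align*}
\tfrac12\|P'e-Dc\|_{X_t}^2&\le\ip{P'}{ee^\top}+4\|D\|_W^2,\\
\ip{c-y}S+\tfrac12\ip X{yy^\top-cc^\top}&=-\tfrac12\ip X{ee^\top}-\ip e{P'c}-\ip{P'}{ee^\top},\\
\tfrac12\ip{J+P}{I-cc^\top}&=-\tfrac32\tr J-\tfrac12\ip P{cc^\top-I},\\
\ip c{s^*}-\tr u&\le\tfrac12\ip u{cc^\top-I}.
\end{align*}
The first uses $P'X_t^{-1}P'\preceq P'$ and $cc^\top\preceq4I$. With $Z=ts^*-P'c$, we obtain
\begin{equation}\label{m1}
\ell\le\Big[-\tfrac12\ip Q{cc^\top-I}+4\|D\|_W^2\Big]+\Big[\ip eZ-\tfrac12\ip X{ee^\top}-\tfrac32\tr J\Big].
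\end{equation}

\emph{Step 2: the second bracket.} Let $\Delta=X^{-1}-W^{-1}\succeq0$. Then $e=\Delta Wc$, and
\[
\ip{Wc}{\Delta Wc}=\ip{Xc+Jc}e=4\tr J+\ip X{ee^\top}.
\]
Young's inequality gives $\ip eZ\le\frac38\ip{Wc}{\Delta Wc}+\frac23\ip Z{\Delta Z}$. So the second bracket of \eqref{m1} is at most $\frac23\ip Z{\Delta Z}$. Now $Z=tu(O-c)-Q'c$, with $\|O-c\|_{\rm op}\le3$ and $\|c\|_{\rm op}\le2$. Therefore
\[
\tfrac23\ip Z{\Delta Z}\le12t^2\ip u{\Delta u}+6\ip{Q'}{\Delta Q'}=\Phi_{t-1}-6\|Q'\|_W^2-12t^2\|u\|_W^2.
\]

\emph{Step 3: the first bracket.} The matrix $tu$ is feasible in the problem that defines $P$. By strong convexity of that problem,
\[
-\ip Q{\tfrac12(cc^\top-I)+60RW^{-1}}\le6\|Q'\|_W^2-6\|D\|_W^2-6\|Q\|_W^2.
\]
Inserting this and Step 2 into \eqref{m1} gives
\[
\ell\le\Phi_{t-1}-12t^2\|u\|_W^2-6\|Q-5RI\|_W^2+150R^2\tr W^{-1}.
\]
Since $X\preceq W\preceq X_t$, we may replace $W$ by $X_t$ in the two negative terms and by $X$ in the last term. Expanding the square yields
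\[
\ell\le\Phi_{t-1}-\Phi_t+150R^2\tr(X^{-1}-X_t^{-1})+\Gamma,
\]
where
\[
\Gamma=6\big(\|Q-u\|_{X_t}^2-\|Q\|_{X_t}^2\big)+12(2t+1)\|u\|_{X_t}^2+60R\ip{P-tu}{X_t^{-1}}.
\]

\emph{Step 4: bounding $\Gamma$.} We have
\[
\|Q-u\|_{X_t}^2-\|Q\|_{X_t}^2=-2\tr(uX_t^{-1}P)+(2t+1)\|u\|_{X_t}^2\le\tfrac1t\|P\|_{X_t}^2+(3t+1)\|u\|_{X_t}^2.
\]
The bounds $P^2\preceq tRP$ and $u^2\preceq Ru$ give $\|P\|_{X_t}^2\le tR\ip P{X_t^{-1}}$ and $\|u\|_{X_t}^2\le R\ip u{X_t^{-1}}$. Hence
\[
\Gamma\le66R\ip P{X_t^{-1}}+(42t+18-60t)R\ip u{X_t^{-1}}\le66R\ip P{X_t^{-1}},
\]
which completes the proof. \hfill$\Box$

\end{document}
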